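# A short proof of the condition A′(∞) for finite spin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Späth's theorem that the irreducible characters of $\mathrm{Spin}^+_{2l}(q)$, $q$ odd, have a transversal for the diagonal automorphisms that is stable under field and graph automorphisms. The proof needs no hypothesis on groups of smaller rank, and it treats $\mathrm{Spin}^-_{2l}(q)$ at the same time. We show that the relevant fixed point property is symmetric in two commuting Frobenius endomorphisms. Euclid's algorithm then reduces it to the graph automorphism, which is handled by linear algebra.

## 1. Introduction

Let $G=\mathrm{Spin}^{\pm}_{2l}(q)$ with $l\ge4$ and $q$ odd. Let $\widetilde G$ be the finite group given by a regular embedding, and let $E$ be the group of field and graph automorphisms of $G$. We call the $\widetilde G$-orbits on $\operatorname{Irr}(G)$ *diagonal orbits*.

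Condition $A'(\infty)$ says that some $E$-stable subset of $\operatorname{Irr}(G)$ meets every diagonal orbit exactly once. Condition $A(\infty)$ asks in addition that each $\chi$ in this subset extend to $G\rtimes E_\chi$.

**Theorem.** *For all $l\ge4$ and all odd $q$, the groups $\mathrm{Spin}^+_{2l}(q)=\mathrm D_{l,\mathrm{sc}}(q)$ and $\mathrm{Spin}^-_{2l}(q)={}^2\mathrm D_{l,\mathrm{sc}}(q)$ satisfy $A'(\infty)$.*

For $\mathrm{Spin}_8^+(q)$, the group $E$ includes triality.

### Previous results

The main theorem of Späth's paper [S1, Theorem A] states that $\mathrm D_{l,\mathrm{sc}}(q)$ satisfies $A'(\infty)$ provided that $\mathrm D_{l',\mathrm{sc}}(q)$ satisfies $A(\infty)$ for $4\le l'<l$. It is a special case of the theorem above. Its proof starts from Malle's theorem on cuspidal characters [M]. It then constructs equivariant extensions of cuspidal characters of Levi subgroups and analyses the relative Weyl groups case by case.

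The sequel [S2] uses that result in an induction on the rank to prove $A(\infty)$ in types $\mathrm D$ and ${}^2\mathrm D$. So the statement of our theorem is known, and [S1, S2] give the simplest previous proof I know of. Recently, Arote and Mishra [AM] constructed a pinned Jordan decomposition with equivariance properties in characteristic at least $5$. They use Malle's theorem, generalized Gelfand–Graev characters and Harish-Chandra theory.

The idea of comparing Shintani descent with a count from the Jordan decomposition is due to Cabanes and Späth [CS19], who used it in types B, C and E. In [S2] it is used to pass from the untwisted groups to the twisted ones and to prove extendibility, with [S1] as an input.

### What is new

The proof is new. It has two steps.

1. An elementary four-term identity of class functions settles the graph automorphism when $|Z(G)|=4$ (Proposition 3).
2. The required fixed point property is symmetric in two Frobenius endomorphisms (Proposition 5). The count takes place in a torus and needs no analysis of disconnected centralizers.

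We use no result of [S1], [S2], [M] or [AM]. Cuspidal characters, Harish-Chandra theory, relative Weyl groups and induction on the rank do not appear. The extendibility statements of [S1, S2] are neither needed nor reproved.

## 2. Notation and quoted results

Let $p$ be an odd prime. Let $V$ be the vector space over $\overline{\mathbb F}_p$ with basis $e_{\pm1},\dots,e_{\pm l}$ and symmetric form $(e_i,e_j)=\delta_{i,-j}$. Put $\mathbf G=\mathrm{Spin}(V)$ and let $\pi:\mathbf G\to\mathrm{SO}(V)$ be the covering map. Write
$$\ker\pi=\{1,h\},\qquad Z=Z(\mathbf G)=\pi^{-1}(\{\pm1\})=\{1,h,z,zh\}.$$

The standard field automorphism $F_p$ of $\mathbf G$ lifts the map raising matrix entries to the $p$th power. The standard graph automorphism $\gamma$ lifts conjugation by the reflection $r$ that interchanges $e_l$ and $e_{-l}$. It satisfies $\gamma(z)=zh$. Put
$$\Gamma=\langle F_p\rangle\times\langle\gamma\rangle,\qquad \Gamma^+=\{F_p^f\gamma^i: f\ge1,\ i=0,1\},$$
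and call $f$ the *degree* of $F_p^f\gamma^i$. Superscripts from $\Gamma$ on sets denote fixed points.

An element $F\in\Gamma^+$ of degree $f$ is the Frobenius endomorphism attached to an $\mathbb F_q$-form of the quadratic space $V$, where $q=p^f$. It also acts on $\mathrm O(V)$, and $F(r)=r$. The groups in the theorem are the groups $\mathbf G^F$ with $F\in\Gamma^+$. The group $E$ is the image of $\Gamma$ in $\operatorname{Aut}(\mathbf G^F)$, unless $l=4$ and $F=F_p^f$. In that case $E\cong C_f\times S_3$, and the image of $\Gamma$ is $C_f\times\langle\gamma\rangle$.

Fix a regular embedding $\mathbf G\le\widetilde{\mathbf G}$ to which $\Gamma$ extends, for example the central product of $\mathbf G$ and its standard maximal torus over $Z$. For any regular embedding, $\widetilde{\mathbf G}^F$ induces the same automorphisms of $\mathbf G^F$ as the group
$$\{x\in\mathbf G: x^{-1}F(x)\in Z\}.\tag{1}$$
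By Lang's theorem, $\mathbf G^F$ has index $4$ in this group. So diagonal orbits have size $1$, $2$ or $4$.

Let $\mathbf H$ be dual to $\widetilde{\mathbf G}$, with the dual action of $\Gamma$. Let $S\le Z(\mathbf H)$ be the torus dual to $\widetilde{\mathbf G}/\mathbf G$. For semisimple $s\in\mathbf H$, the centralizer $\mathbf C_s=C_{\mathbf H}(s)$ is connected, because $Z(\widetilde{\mathbf G})$ is connected. We write $\operatorname{Uch}$ for the set of unipotent characters.

Besides Lang's theorem and Clifford theory, we use the following four results. In the first three, $F,F'\in\Gamma^+$.

**(R1) Shintani descent** ([Sh]; see [CS19, 3.1 and 3.2]). We have
$$|\operatorname{Irr}(\mathbf G^F)^{F'}|=|\operatorname{Irr}(\mathbf G^{F'})^{F}|.$$
Indeed, the two sides count the $F'$-twisted classes of $\mathbf G^F$ and the $F$-twisted classes of $\mathbf G^{F'}$. These correspond under $x^{-1}F'(x)\mapsto xF(x)^{-1}$.

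**(R2) Multiplicity one** (Lusztig [L88]; see [CE, Theorem 15.11]). Every irreducible character of $\widetilde{\mathbf G}^F$ has multiplicity-free restriction to $\mathbf G^F$.

**(R3) Jordan decomposition for connected centre** ([L84], [DM, Theorem 7.1], [CS13, Theorem 3.1]). Let $\mathcal J_F$ be the set of pairs $(s,\lambda)$ with $s\in\mathbf H^F$ semisimple and $\lambda\in\operatorname{Uch}(\mathbf C_s^F)$. There is a bijection
$$\mathcal J_F/\mathbf H^F\longrightarrow\operatorname{Irr}(\widetilde{\mathbf G}^F),\qquad (s,\lambda)\longmapsto\chi_{s,\lambda},$$
such that, for $u\in S^F$ and $\sigma\in\Gamma$,
$$\hat u\,\chi_{s,\lambda}=\chi_{us,\lambda},\qquad \chi_{s,\lambda}\circ\sigma=\chi_{\sigma(s),\,\lambda\circ\sigma^{-1}}.$$
Here $u\mapsto\hat u$ is the isomorphism $S^F\to\operatorname{Irr}(\widetilde{\mathbf G}^F/\mathbf G^F)$ given by duality. It satisfies $\hat u\circ\sigma=\widehat{\sigma(u)}$.

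**(R4) Labels of unipotent characters** (Lusztig's classification, in the form of [CS19, Proposition 3.4]). To each simply laced Dynkin diagram $\Delta$ one can attach a finite $\operatorname{Aut}(\Delta)$-set $U(\Delta)$ with the following property. For every connected reductive group $\mathbf C$ with diagram $\Delta$, and every Frobenius endomorphism $F$ of $\mathbf C$, there is a bijection
$$\operatorname{Uch}(\mathbf C^F)\longrightarrow U(\Delta)^F$$
that is equivariant for all bijective endomorphisms $\varphi$ of $\mathbf C$ commuting with $F$. Here $\varphi$ acts on the left side by $\lambda\mapsto\lambda\circ\varphi^{-1}$, and on the right side through its action on $\Delta$.

For connected $\Delta$ of type A or D, the set $U(\Delta)$ consists of the usual partitions or symbols for the split group, with degenerate symbols counted twice. In general it is the product over the components. We choose $U$ once for each isomorphism type, so that isomorphisms of diagrams transport labels.

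All four results predate [S1], and (R2) and (R3) are used there too. Results (R2)–(R4) describe the set of diagonal orbits and their sizes. The problem is to determine how automorphisms act inside an orbit. For $F\in\Gamma^+$ and $\sigma\in\Gamma$, consider the statement

> $\mathsf{Fix}(F,\sigma)$: every $\sigma$-stable diagonal orbit in $\operatorname{Irr}(\mathbf G^F)$ contains a $\sigma$-invariant character.

We shall prove it for all $F$ and $\sigma$.

## 3. The graph automorphism

This section uses none of (R1)–(R4). The first lemma is implicit in Wall's description of conjugacy in orthogonal groups [W]. We prove it directly.

**Lemma 1.** *Let $W$ be a finite-dimensional $\mathbb F_q$-space with a nondegenerate symmetric bilinear form, and let $g\in\mathrm O(W)$. Then $g$ commutes with an isometry of determinant $-1$, or with an invertible skew-adjoint endomorphism of $W$.*

*Proof.* If $W$ is the orthogonal sum of two nonzero $g$-stable subspaces, the claim follows by induction on $\dim W$. Either we extend an isometry of determinant $-1$ from one summand by the identity, or we take the direct sum of two skew-adjoint maps. So assume that $W\ne0$ has no proper nonzero nondegenerate $g$-stable subspace.

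If $y$ is skew-adjoint and commutes with $g$, its Fitting decomposition is orthogonal and $g$-stable. Hence $y$ is invertible or nilpotent. Taking $y=g-g^{-1}$, we may assume that all eigenvalues of $g$ are $\pm1$. The two generalized eigenspaces are orthogonal, so only one is nonzero. Replacing $g$ by $-g$ if necessary, we may assume that $g$ is unipotent.

Now $n=(g-1)(g+1)^{-1}$ is nilpotent and skew-adjoint, and $g=(1+n)(1-n)^{-1}$. Let $m\ge0$ be maximal with $n^m\ne0$, and consider the nonzero form $\beta(v,w)=(n^mv,w)$.

Suppose $m$ is even. Then $\beta$ is symmetric, so $\beta(v,v)\ne0$ for some $v$. The product $(n^iv,n^jv)$ is zero for $i+j>m$ and nonzero for $i+j=m$. Thus $v,nv,\dots,n^mv$ form a basis of a nondegenerate $g$-stable subspace, which must be $W$. So $\dim W$ is odd, and $-1$ is the required isometry.

Suppose $m$ is odd. Then $\beta$ is alternating. Choose $v,w$ with $\beta(v,w)=1$ and put
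$$y(x)=\sum_{\substack{i,j\ge0\\ i+j=m}}\big((n^ix,w)\,n^jv+(n^ix,v)\,n^jw\big).$$
Since $n^{m+1}=0$, the map $y$ commutes with $n$, and hence with $g$. It is skew-adjoint, because
$$(yx,x')=\sum_{i+j=m}(-1)^j\big((n^ix,w)(n^jx',v)+(n^ix,v)(n^jx',w)\big)$$
changes sign when $x$ and $x'$ are interchanged. Finally, $y(n^mv)=n^mv\ne0$. So $y$ is not nilpotent, and is therefore invertible. ∎

**Corollary 2.** *Let $F\in\Gamma^+$. Every $g\in\mathrm{SO}(V)^F$ commutes with an element of $\mathrm O(V)^F$ of determinant $-1$, or with an element $x\in\mathrm{SO}(V)$ satisfying $F(x)=-x$.*

*Proof.* Apply Lemma 1 to the $\mathbb F_q$-form of $V$ that defines $F$. We may assume that $g$ commutes with an invertible skew-adjoint map $y$. The generalized eigenspaces of $y$ on $V$ for eigenvalues $a,b$ are orthogonal unless $a+b=0$. Choosing one eigenvalue from each pair $\{a,-a\}$ gives a decomposition $V=V'\oplus V''$ into totally isotropic $g$-stable subspaces.

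The maps acting by a scalar $c$ on $V'$ and by $c^{-1}$ on $V''$ form a torus in $C_{\mathrm{SO}(V)}(g)$ that contains $-1$. Lang's theorem in $C_{\mathrm{SO}(V)}(g)^\circ$ now gives $x$ with $x^{-1}F(x)=-1$. ∎

**Proposition 3.** *If $F\in\Gamma^+$ acts trivially on $Z$, then $\mathsf{Fix}(F,\gamma)$ holds.*

*Proof.* Let $\mathcal O$ be a $\gamma$-stable diagonal orbit. All its members lie over the same character $\omega$ of $Z$, so $\omega$ is $\gamma$-invariant. From $\gamma(z)=zh$ we get $\omega(h)=1$. Thus $\mathcal O$ consists of characters of $\Omega=\pi(\mathbf G^F)$, a subgroup of index $2$ in $K=\mathrm{SO}(V)^F$.

Choose $\hat t\in\mathbf G$ with $F(\hat t)=\hat tz$, and put $t=\pi(\hat t)$. Then $F(t)=-t$. The group
$$M=\{x\in\mathrm O(V):F(x)=\pm x\}$$
normalizes $K$ and $\Omega$, and $M/K=\{K,Kr,Kt,Krt\}$ is a Klein four-group. By (1), the diagonal automorphisms are induced by $K\cup Kt$. For a class function $\theta$ of $\Omega$ and $x\in M$, write $\theta^x(g)=\theta(xgx^{-1})$.

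Take $\chi\in\mathcal O$, and let $\theta$ be the sum of the characters in its $K$-orbit. Fix $g\in\Omega$. Then $x\mapsto\theta^x(g)$ is a function on $M/K$. By Corollary 2, it is invariant under translation by $Kr$ or under translation by $Kt$. In either case its values at $1$ and $rt$ have the same sum as its values at $r$ and $t$. Since $g$ is arbitrary,
$$\theta+\theta^{rt}=\theta^r+\theta^t.$$

Each term is the sum of one $K$-orbit of irreducible characters. Hence $\theta=\theta^r$ or $\theta=\theta^t$. In the second case the $K$-orbit of $\chi$ is all of $\mathcal O$, which is $r$-stable. So $\theta=\theta^r$ in both cases. This means that some element of $Kr$ fixes $\chi$.

The element $c=\hat t\,\gamma(\hat t)^{-1}$ satisfies $F(c)=cz\gamma(z)^{-1}=ch$. Therefore $\pi(c)=trt^{-1}r^{-1}$ lies in $K\setminus\Omega$, and
$$Kr=\Omega r\ \cup\ \Omega\,trt^{-1}.$$
So $\chi$ is fixed by $r$ or by $trt^{-1}$. Accordingly, $\chi$ or $\chi^t$ is a $\gamma$-invariant member of $\mathcal O$. ∎

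## 4. Exchanging two Frobenius endomorphisms

We first combine (R3) and (R4) into one parameter set that serves for every $F$.

**Lemma 4.** *There is an $(S\rtimes\Gamma)$-set $X$, on which $S$ acts with finite stabilizers, such that for every $F\in\Gamma^+$ there is an $(S^F\rtimes\Gamma)$-equivariant bijection*
$$\operatorname{Irr}(\widetilde{\mathbf G}^F)\cong X^F.$$

*Proof.* Let $\Delta_s$ be the abstract Dynkin diagram of $\mathbf C_s$, on which inner automorphisms of $\mathbf C_s$ act trivially. Put
$$\mathcal P=\{(s,\mu):s\in\mathbf H\text{ semisimple},\ \mu\in U(\Delta_s)\},\qquad X=\mathcal P/\mathbf H.$$
Here $\mathbf H$ and $\Gamma$ act on $\mathcal P$ by transport of structure, and $u\in S$ sends $(s,\mu)$ to $(us,\mu)$. If $u$ fixes a point of $X$, then $us$ is conjugate to $s$ for some $s$. So $u$ lies in the finite group $S\cap[\mathbf H,\mathbf H]$.

Fix $F\in\Gamma^+$. The stabilizer of $(s,\mu)$ in $\mathbf H$ is the connected group $\mathbf C_s$, so Lang's theorem gives $X^F=\mathcal P^F/\mathbf H^F$. By (R3), it remains to show that $\mathcal J_F$ and $\mathcal P^F$ are isomorphic as sets with an action of
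$$\mathcal A=(\mathbf H^F\times S^F)\rtimes\Gamma.$$

Both sets map equivariantly to the set of semisimple elements of $\mathbf H^F$. Their fibres over $s$ are $\operatorname{Uch}(\mathbf C_s^F)$ and $U(\Delta_s)^F$. An element $(g,u)\sigma\in\mathcal A$ fixing $s$ acts on both fibres through the map $\operatorname{int}(g)\circ\sigma$ of $\mathbf C_s$, which commutes with $F$. Multiplying $\sigma$ by a large power of $F$ changes neither action and makes this map a bijective endomorphism of the algebraic group $\mathbf C_s$.

Thus (R4) gives a bijection between the two fibres that is equivariant for the stabilizer of $s$ in $\mathcal A$. Choose such a bijection for one $s$ in each $\mathcal A$-orbit, and transport it by $\mathcal A$. ∎

**Proposition 5.** *For $F,F'\in\Gamma^+$, the statements $\mathsf{Fix}(F,F')$ and $\mathsf{Fix}(F',F)$ are equivalent.*

*Proof.* **Step 1: a numerical criterion.** For a diagonal orbit $\mathcal O\subseteq\operatorname{Irr}(\mathbf G^F)$, let $Q_{\mathcal O}$ be the quotient of $\widetilde{\mathbf G}^F$ by the common stabilizer of the members of $\mathcal O$. This abelian group acts simply transitively on $\mathcal O$. So if $\mathcal O$ is $F'$-stable, then $F'$ has either no fixed point on $\mathcal O$ or exactly $|Q_{\mathcal O}^{F'}|$ fixed points. Put
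$$N(F,F')=\sum_{\mathcal O\ F'\text{-stable}}|Q_{\mathcal O}^{F'}|.$$
Then
$$\mathsf{Fix}(F,F')\iff|\operatorname{Irr}(\mathbf G^F)^{F'}|=N(F,F').$$
By (R1), it suffices to show that $N(F,F')=N(F',F)$.

**Step 2: passage to $X$.** By Clifford theory, diagonal orbits correspond $\Gamma$-equivariantly to the orbits of $\Lambda=\operatorname{Irr}(\widetilde{\mathbf G}^F/\mathbf G^F)$ on $\operatorname{Irr}(\widetilde{\mathbf G}^F)$.

Let $\psi\in\operatorname{Irr}(\widetilde{\mathbf G}^F)$ lie over $\mathcal O$. It is induced from the stabilizer of a member of $\mathcal O$, so $\operatorname{Irr}(Q_{\mathcal O})\le\Lambda_\psi$. Frobenius reciprocity and (R2) give
$$|\Lambda_\psi|=\langle\psi|_{\mathbf G^F},\psi|_{\mathbf G^F}\rangle=|\mathcal O|=|Q_{\mathcal O}|.$$
Hence $\Lambda_\psi=\operatorname{Irr}(Q_{\mathcal O})$. An automorphism of a finite abelian group has equally many fixed points on the group and on its dual. So Lemma 4 gives
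$$N(F,F')=\sum_{[x]\in(X^F/S^F)^{F'}}|S_x\cap S^F\cap S^{F'}|.$$

Group the terms by the $S$-orbit $Y\subseteq X$ containing $x$. Only orbits stable under both $F$ and $F'$ contribute. Fix such a $Y$. All its points have the same finite stabilizer $A\le S$, which is stable under $F$ and $F'$. The contribution of $Y$ is
$$|A\cap S^F\cap S^{F'}|\cdot|(Y^F/S^F)^{F'}|.$$
The first factor is symmetric in $F$ and $F'$. We show that the second is too.

**Step 3: a computation in the torus.** Write $S$ and its action on $Y$ additively. Choose $y\in Y$ and $a,b\in S$ with
$$Fy=a+y,\qquad F'y=b+y.$$
Since $FF'y=F'Fy$, the element
$$c=(F-1)b-(F'-1)a$$
lies in $A$.

For $u\in S$, the point $u+y$ is $F$-fixed exactly when $\alpha(u):=(F-1)u+a$ lies in $A$. By Lang's theorem, $F-1:S\to S$ is surjective, and its kernel is $S^F$. Hence $u+y\mapsto\alpha(u)$ induces a bijection
$$Y^F/S^F\longrightarrow A/(F-1)A.$$

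We have $F'(u+y)=(F'u+b)+y$ and $\alpha(F'u+b)=F'\alpha(u)+c$. So the $F'$-fixed points of $Y^F/S^F$ correspond to the solutions $\xi\in A/(F-1)A$ of
$$(F'-1)\xi=-c.$$
Put $B=(F-1)A+(F'-1)A$. The kernel and cokernel of an endomorphism of a finite abelian group have the same order. Therefore
$$|(Y^F/S^F)^{F'}|=\begin{cases}|A/B|&\text{if }c\in B,\\ 0&\text{otherwise.}\end{cases}$$
Interchanging $F$ and $F'$ preserves $A$ and $B$ and replaces $c$ by $-c$. So this number is symmetric. ∎

## 5. Proof of the theorem

**Proposition 6.** *$\mathsf{Fix}(F,\sigma)$ holds for all $F\in\Gamma^+$ and $\sigma\in\Gamma$.*

*Proof.* Since $F$ acts trivially on $\mathbf G^F$, the statement depends only on the coset $\sigma\langle F\rangle$. So it suffices to prove $\mathsf{Fix}(F,F')$ for $F,F'\in\Gamma^+$. We use induction on $\deg F+\deg F'$. By Proposition 5, we may interchange $F$ and $F'$.

If the degrees differ, assume $\deg F<\deg F'$. Then $\mathsf{Fix}(F,F')$ is the same statement as $\mathsf{Fix}(F,F'F^{-1})$, which holds by induction.

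If the degrees agree, then $F'=F$ or $F'=F\gamma$. The first case is trivial. In the second, both $F$ and $F'$ fix $h$, and one of them fixes $z$, because $\gamma$ interchanges $z$ and $zh$. We may assume that this one is $F$. Then $\mathsf{Fix}(F,F')$ is $\mathsf{Fix}(F,\gamma)$, which holds by Proposition 3. ∎

*Proof of the theorem.* Let $G=\mathbf G^F$ and let $\mathcal O$ be a diagonal orbit. We claim that its stabilizer $E_{\mathcal O}$ fixes a member of $\mathcal O$.

Suppose not. Then $|\mathcal O|$ is $2$ or $4$, and $E_{\mathcal O}$ is either transitive or has two orbits of length $2$. In both cases some $\sigma\in E_{\mathcal O}$ has no fixed point on $\mathcal O$. In the transitive case this follows from the orbit-counting lemma. In the other case it holds because $E_{\mathcal O}$ is not the union of two proper subgroups, namely the kernels of its actions on the two orbits.

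All cycles of $\sigma$ on $\mathcal O$ have length $2$ or $4$. Replacing $\sigma$ by an odd power, we may therefore assume that its order is a power of $2$. Every such element of $E$ is conjugate into the image of $\Gamma$. This needs checking only for $E\cong C_f\times S_3$, where it holds because the involutions of $S_3$ are conjugate. Conjugating $\sigma$ and $\mathcal O$ together, we contradict Proposition 6. This proves the claim.

Now choose a representative $\mathcal O$ of each $E$-orbit on the set of diagonal orbits, and choose an $E_{\mathcal O}$-fixed character $\chi_{\mathcal O}\in\mathcal O$. The set of all $E$-conjugates of the characters $\chi_{\mathcal O}$ is $E$-stable and meets every diagonal orbit exactly once. This is $A'(\infty)$. ∎
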